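\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage[a4paper,hmargin=1in,vmargin=1.16in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Exp}{E}

\begin{document}

\title{A Short Proof of the Third-Order Upper Bound for Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tomamichel and Tan proved that the logarithm of the largest code size for $n$ uses of a discrete memoryless channel, at average error probability $\eps$, exceeds the normal approximation by at most $\frac12\log n+O(1)$ when the $\eps$-dispersion is positive. When it is zero, the excess is $O(1)$, except for exotic channels with $\eps\ge\frac12$. This paper gives a short proof of the full theorem. In place of a net of output distributions, it uses only the capacity-achieving output distribution and one exponential tilt of it. The direction of the tilt is a dual solution of the linear program that defines the dispersion. The proof needs no types, no continuity estimates and no quadratic decay of the mutual information.
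\end{abstract}

\section{Introduction}

A basic problem in channel coding is to find how many messages can be sent with $n$ uses of a discrete memoryless channel (DMC) $W$. Write $M^*(W^n,\eps)$ for this number when an average error probability $\eps\in(0,1)$ is allowed. By the coding theorem~\cite{Shannon} and its strong converse~\cite{Wolfowitz}, $\log M^*(W^n,\eps)=nC+o(n)$, where $C$ is the capacity. The work of Strassen~\cite{Strassen}, Hayashi~\cite{Hayashi} and Polyanskiy, Poor and Verd\'u~\cite{PPV} refines this to
\begin{equation*}
\log M^*(W^n,\eps)=nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+\rho_n ,
\end{equation*}
where $V_\eps$ is the $\eps$-dispersion, $\Phi$ is the standard normal distribution function, and $\rho_n=O(\log n)$ if $V_\eps>0$. Tomamichel and Tan~\cite{TT} showed that
\begin{equation}
\rho_n\le\tfrac12\log n+O(1)\qquad\text{whenever } V_\eps>0 . \label{eq:intro}
\end{equation}
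They also showed that $\rho_n\le O(1)$ if $V_\eps=0$, apart from one exceptional case. The bound~\eqref{eq:intro} is attained by channels with positive reverse dispersion~\cite[Cor.~54]{Pol}.

The proof in~\cite{TT} compares the channel output with a mixture of polynomially many product distributions. The mixture has one component for each input type and one for each point of an $n^{-1/2}$-net of the output simplex, the latter with Gaussian weights. Codewords are sorted by their variance and by the distance of their type from the capacity-achieving input distributions. The weights are then offset by the fact that the mutual information decays quadratically in this distance. That fact is itself delicate. Cao and Tomamichel~\cite{CT} found gaps in its earlier proofs and supplied a complete one; see also~\cite{CN}.

This paper shows that two components are enough. Let $Q^*$ be the capacity-achieving output distribution. Relative to $Q^*$, the mean and variance of the log-likelihood ratio of a codeword are sums over its letters, and $V_\eps$ is the value of a linear program. A dual solution of this program gives a function $f$ on the output alphabet. It certifies that a codeword whose variance is more favorable than $nV_\eps$ must either have a smaller mean log-likelihood ratio or raise the mean of the single statistic $\sum_k f(Y_k)$. Tilting $Q^*$ by $\exp(f/\sqrt{nV_\eps})$ charges the codeword for the latter, and the normalization of the tilt costs only a constant. The resulting estimate holds for all codewords at once, whether or not they are close to optimal.

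Several ingredients come from earlier work. The one-shot bound is the Verd\'u--Han converse~\cite{VH} with an auxiliary output distribution~\cite{HN,PPV}, in the symbol-wise form of~\cite[Prop.~6]{TT}. Mixtures of product distributions are used in~\cite{Hayashi,TT}, and we follow~\cite{TT} in taking a slack of order $n^{-1/2}$ in the error probability. Perturbations of order $n^{-1/2}$ of the optimal distributions, and the linearity of the variance on the polytope of optimal inputs, appear in Moulin's study of the constant term~\cite{Moulin}. His converse assumes positive minimal dispersion and a nonlattice condition, and his saddlepoint is also used in~\cite{YKE}. Closest to our construction are the recent works of Fang and Song~\cite{FS} and Baghali Khanian \emph{et al.}~\cite{KHLSS}, which treat exotic channels by tilting the optimal output in one optimized direction. The contribution here is to take the direction from the dual linear program and to keep the untilted distribution as a second component. This yields the whole theorem of~\cite{TT} with no local analysis of the mutual information.

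\section{Notation and Preliminaries}

\subsection{Discrete Memoryless Channels}

A DMC is a stochastic matrix $W(y|x)$ with finite input alphabet $\cX$ and finite output alphabet $\cY$. Outputs that no input can produce are discarded. Logarithms are natural, $[r]_+:=\max\{r,0\}$, and $\sigma(S)$ is the standard deviation of a random variable $S$. Constants, including those in $O(\cdot)$, may depend on $W$ and $\eps$. Throughout,
\[
z:=\Phi^{-1}(\eps).
\]

An input distribution $P$ induces the output distribution $PW$ and has mutual information $I(P,W)$. The capacity is $C:=\max_P I(P,W)$, and $\Pi$ is the set of maximizers. We use the standard optimality conditions~\cite[Sec.~4.5]{Gallager}: all $P\in\Pi$ induce the same output distribution $Q^*$, this distribution has full support, and $D(W(\cdot|x)\|Q^*)\le C$ for every $x$. With $Y\sim W(\cdot|x)$, put
\[
i(x,y):=\log\frac{W(y|x)}{Q^*(y)},\qquad d(x):=\Exp[i(x,Y)]\le C,\qquad v(x):=\operatorname{Var}[i(x,Y)] .
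\]
Let $V_{\min}$ and $V_{\max}$ be the minimum and maximum of $\sum_xP(x)v(x)$ over $P\in\Pi$. As in~\cite{TT}, the \emph{$\eps$-dispersion} $V_\eps$ is $V_{\min}$ for $\eps<\frac12$ and $V_{\max}$ for $\eps\ge\frac12$. The channel is \emph{exotic} if $V_{\max}=0$ and some $x$ has $d(x)=C$ and $v(x)>0$.

For $g:\cY\to\mathbb{R}$, we write $\|g\|:=\max_y|g(y)|$ and $Wg(x):=\sum_yW(y|x)g(y)$. We call $g$ \emph{centered} if $\sum_yQ^*(y)g(y)=0$. The functions $d$, $v$ and $Wg$ are extended to sequences $\vec{x}=(x_1,\dots,x_n)$ by summation. For example, $d(\vec{x}):=\sum_kd(x_k)\le nC$.

\subsection{Codes and $\eps$-Error Capacity}

A code of size $M$ for $W$ consists of codewords $x_1,\dots,x_M\in\cX$ and a partition of $\cY$ into decoding sets $B_1,\dots,B_M$. Its average error probability is $1-\frac1M\sum_mW(B_m|x_m)$. The \emph{$\eps$-error capacity} $M^*(W,\eps)$ is the largest size for which this probability can be at most $\eps$. The channel describing $n$ uses of $W$ is $W^n(\vec{y}|\vec{x}):=\prod_kW(y_k|x_k)$.

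\section{Main Result and Proof}

We prove the following result, which is~\cite[Thm.~1]{TT}.

\begin{theorem}\label{th:main}
Let $W$ be a DMC and $\eps\in(0,1)$. If $V_\eps>0$, then
\[
\log M^*(W^n,\eps)\le nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+\tfrac12\log n+O(1).
\]
If $V_\eps=0$, and either $\eps<\frac12$ or $W$ is not exotic, then $\log M^*(W^n,\eps)\le nC+O(1)$.
\end{theorem}

The first two subsections prove a quantile estimate and a one-shot converse. The third combines them into a bound that holds for any tilt of $Q^*$. The fourth selects the tilt, and the fifth evaluates the bound. Besides the optimality conditions above, the only outside results used are the Berry--Esseen theorem, Chebyshev's inequality and linear programming duality.

\subsection{Quantiles of Independent Sums}

Let $c:=\Phi'(|z|+2)\in(0,1)$, so that
\begin{equation}
\Phi(u+s)\ge\Phi(u)+cs\qquad\text{for } u\in[z,z+1],\ s\in[0,1]. \label{eq:slope}
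\end{equation}
The next estimate needs no lower bound on the variance, so codewords of small variance will need no separate treatment.

\begin{lemma}\label{lm:quantile}
For each $b>0$ there is a constant $K_0>0$, depending only on $b$ and $\eps$, with the following property. If $S$ is a finite sum of independent random variables, each within $b$ of its mean, then
\[
\Pr\big[S\le\Exp S+u\,\sigma(S)+K_0\big]\ge\Phi(u)\qquad\text{for all } u\in[z,z+1].
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(S)$, and set $L:=6b/c$ and $K_0:=L\,(|z|+1/\sqrt c\,)\ge L$.

Suppose $\sigma\ge L$. The Berry--Esseen theorem~\cite[Sec.~XVI.5]{Feller} states that $|\Pr[S\le\Exp S+r\sigma]-\Phi(r)|\le6\tau/\sigma^3$ for all $r$, where $\tau$ is the sum of the third absolute central moments of the summands. Here $\tau\le b\sigma^2$. Hence, by~\eqref{eq:slope},
\[
\Pr[S\le\Exp S+u\sigma+L]\ge\Phi(u+L/\sigma)-6b/\sigma\ge\Phi(u).
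\]
Suppose $\sigma<L$. Then $u\sigma+K_0\ge L/\sqrt c$. By Chebyshev's inequality, $S-\Exp S$ exceeds $L/\sqrt c$ with probability at most $c$, and $c\le1-\Phi(u)$ by~\eqref{eq:slope} with $s=1$.
\end{proof}

\subsection{A Converse Bound for General Channels}

The following bound is standard~\cite{VH,HN,PPV,TT}. We include its proof, and we do not require the reference measure $R$ to be normalized.

\begin{lemma}\label{lm:oneshot}
Let $R:\cY\to(0,\infty)$, $\gamma\in\mathbb{R}$ and $\delta>0$. Suppose that for every $x\in\cX$ the set $A_x:=\{y:W(y|x)\le e^\gamma R(y)\}$ satisfies $W(A_x|x)\ge\eps+\delta$. Then $M^*(W,\eps)\le e^\gamma R(\cY)/\delta$.
\end{lemma}

\begin{proof}
Take a code of size $M$ with average error probability at most $\eps$. Splitting $B_m$ into its parts outside and inside $A_{x_m}$ gives $W(B_m|x_m)\le1-\eps-\delta+e^\gamma R(B_m)$. Averaging over $m$ gives $1-\eps\le1-\eps-\delta+e^\gamma R(\cY)/M$.
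\end{proof}

\subsection{A Reference Measure with Two Components}

\begin{proposition}\label{pr:tilt}
There is a constant $K$, depending only on $W$ and $\eps$, such that for all $n$, all $\theta\in(0,1]$ and all centered $g$ with $\|g\|\le1$,
\begin{equation}
\log M^*(W^n,\eps)\le\max_{\vec{x}\in\cX^n}\Big\{d(\vec{x})+(z+\theta)\sqrt{v(\vec{x})}-[Wg(\vec{x})]_+\Big\}+\log\frac1\theta+K\big(1+n\|g\|^2\big). \label{eq:master}
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lm:oneshot} to $W^n$ with
\[
R(\vec{y}):=\prod_{k=1}^nQ^*(y_k)+\prod_{k=1}^nQ^*(y_k)\,e^{g(y_k)} .
\]
Since $g$ is centered and $e^s\le1+s+s^2$ for $|s|\le1$, the total mass is $R(\cY^n)\le1+(1+\|g\|^2)^n\le2e^{n\|g\|^2}$.

Fix $\vec{x}$, let $\vec{Y}\sim W^n(\cdot|\vec{x})$, and put $S:=\sum_ki(x_k,Y_k)$ and $T:=\sum_kg(Y_k)$. Let $S':=S-T$ if $\Exp T=Wg(\vec{x})$ is positive, and $S':=S$ otherwise. As $R$ dominates each of its two components,
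\[
\log\frac{W^n(\vec{Y}|\vec{x})}{R(\vec{Y})}\le\min\{S,\,S-T\}\le S' .
\]
By the definition of $S'$ and the triangle inequality for standard deviations,
\[
\Exp S'=d(\vec{x})-[Wg(\vec{x})]_+,\qquad\big|\sigma(S')-\sqrt{v(\vec{x})}\,\big|\le\sigma(T)\le\sqrt n\,\|g\| .
\]
The summands of $S'$ are independent, and each is within $b:=2+2\max\{|i(x,y)|:W(y|x)>0\}$ of its mean. Let $\Gamma$ be the maximum in~\eqref{eq:master}, and let
\[
\gamma:=\Gamma+(|z|+1)\sqrt n\,\|g\|+K_0 .
\]
Then $\gamma\ge\Exp S'+(z+\theta)\sigma(S')+K_0$. Lemma~\ref{lm:quantile} and~\eqref{eq:slope} therefore give $\Pr[S'\le\gamma]\ge\Phi(z+\theta)\ge\eps+c\theta$. This holds for every $\vec{x}$, so Lemma~\ref{lm:oneshot} yields
\[
\log M^*(W^n,\eps)\le\gamma+\log2+n\|g\|^2+\log\frac1{c\theta}.
\]
Since $\sqrt n\,\|g\|\le1+n\|g\|^2$, we may take $K:=K_0+|z|+2+\log(2/c)$.
\end{proof}

\subsection{The Dispersion as a Linear Program}

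\begin{lemma}\label{lm:dual}
There are a centered function $f:\cY\to\mathbb{R}$ and a number $\lambda\ge0$ such that
\begin{equation}
z\big(v(x)-V_\eps\big)\le Wf(x)+\lambda\big(C-d(x)\big)\qquad\text{for all } x\in\cX . \label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
If $P\ge0$ and $PW=Q^*$, then $P$ is a probability distribution and $I(P,W)=\sum_xP(x)d(x)$. Hence $\Pi$ is exactly the feasible set of the linear program
\[
\text{maximize}\quad\sum_xP(x)\,z\,v(x)\qquad\text{subject to}\quad P\ge0,\quad PW=Q^*,\quad\sum_xP(x)d(x)\ge C .
\]
Its value is $zV_\eps$, because $z<0$ precisely when $\eps<\frac12$. By the duality theorem~\cite[Sec.~7.4]{Schrijver}, the dual of a feasible and bounded linear program attains its optimum, and the two values agree. Thus there are $h:\cY\to\mathbb{R}$ and $\lambda\ge0$ with
\[
z\,v(x)\le Wh(x)-\lambda d(x)\quad\text{for all } x,\qquad\text{and}\qquad zV_\eps=\sum_yQ^*(y)h(y)-\lambda C .
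\]
Subtract the equality from the inequality and put $f:=h-\sum_yQ^*(y)h(y)$.
\end{proof}

\subsection{Asymptotics for DMCs}

It remains to choose $g$ and $\theta$ in Proposition~\ref{pr:tilt}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Case a): $V_\eps>0$.} Take $f$ and $\lambda$ from Lemma~\ref{lm:dual}, and choose
\[
t:=\frac1{\sqrt{nV_\eps}},\qquad g:=tf,\qquad\theta:=\frac1{\sqrt n},
\]
with $n$ so large that $t\|f\|\le1$ and $t\lambda\le1$. Sum~\eqref{eq:dual} over the letters of any $\vec{x}\in\cX^n$ and multiply by $t$. Since $d(\vec{x})\le nC$, this gives
\begin{equation}
t\,z\big(v(\vec{x})-nV_\eps\big)\le[Wg(\vec{x})]_++nC-d(\vec{x}), \label{eq:summed}
\end{equation}
and the right side is nonnegative. The inequality therefore survives multiplication of its left side by $\sqrt{nV_\eps}\big/\big(\sqrt{v(\vec{x})}+\sqrt{nV_\eps}\big)\in(0,1]$. This turns the left side into $z\sqrt{v(\vec{x})}-z\sqrt{nV_\eps}$, so
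\[
d(\vec{x})+z\sqrt{v(\vec{x})}-[Wg(\vec{x})]_+\le nC+z\sqrt{nV_\eps}\, .
\]
Moreover, $\theta\sqrt{v(\vec{x})}\le\max_x\sqrt{v(x)}$ and $n\|g\|^2=\|f\|^2/V_\eps$ are bounded, while $\log\frac1\theta=\frac12\log n$. Substituting into~\eqref{eq:master} proves the first assertion.

\emph{Case b): $V_\eps=0$ and $\eps<\frac12$.} Choose $g:=0$ and $\theta:=\min\{1,-z\}>0$. Then $z+\theta\le0$, so the maximum in~\eqref{eq:master} is at most $nC$. The other terms do not depend on $n$.

\emph{Case c): $V_\eps=0$, $\eps\ge\frac12$ and $W$ is not exotic.} We argue as in~\cite[Prop.~9]{TT}. Here $V_{\max}=0$, so every letter with $v(x)>0$ has $d(x)<C$. Hence there is $\kappa>0$ with $\kappa\,v(x)\le C-d(x)$ for all $x$. Choose $g:=0$ and $\theta:=1$. The expression maximized in~\eqref{eq:master} is at most
\[
nC-\kappa\,v(\vec{x})+(z+1)\sqrt{v(\vec{x})}\le nC+\frac{(z+1)^2}{4\kappa},
\]
and again the other terms do not depend on $n$.
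\end{proof}

\begin{remark}
The case that the theorem excludes also follows from~\eqref{eq:master}. Let $V_{\max}=0$ and $\eps\ge\frac12$. Lemma~\ref{lm:dual}, applied with $\Phi(1)$ in place of $\eps$, gives a centered $f$ and $\lambda\ge0$ with $v(x)\le Wf(x)+\lambda(C-d(x))$. For $g=tf$ and all small $t>0$ we get $t\,v(\vec{x})\le[Wg(\vec{x})]_++nC-d(\vec{x})$, as in~\eqref{eq:summed}. Completing the square as in Case~c),
\[
\log M^*(W^n,\eps)\le nC+\frac{(z+\theta)^2}{4t}+\log\frac1\theta+K\big(1+nt^2\|f\|^2\big).
\]
For $\eps>\frac12$, the choice $t=n^{-1/3}$, $\theta=1$ gives the bound $nC+O(n^{1/3})$ of~\cite[Thm.~48]{PPV}. For $\eps=\frac12$, the choice $t=n^{-1/2}$, $\theta=n^{-1/4}$ gives $nC+\frac14\log n+O(1)$, which implies~\cite[Prop.~10(ii)]{TT}. These bounds are known; see~\cite{FS} and~\cite[Thm.~2.10]{KHLSS} for the exact expansions.
\end{remark}

\section{Conclusion and Open Problems}

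All cases of the third-order converse follow from the single bound~\eqref{eq:master}. The only information needed about the shape of $\Pi$ is the letter-wise inequality~\eqref{eq:dual}, which holds on the whole input alphabet. For this reason, multiple optimal inputs, rank-deficient channels, a vanishing $V_{\min}$ and the value $\eps=\frac12$ need no extra argument when $V_\eps>0$.

The term $\frac12\log n$ is not tight for singular channels such as the erasure channel~\cite{AW,KHLSS}, and we have not tried to optimize the constant term. It would be interesting to know whether a suitable dual solution, together with a finer estimate than Lemma~\ref{lm:quantile}, gives a comparably short derivation of the constant in~\cite{Moulin}. Another question is how far the argument extends to infinite input alphabets, where the dual program need not attain its optimum.

\begin{thebibliography}{99}

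\bibitem{Shannon}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423 and 623--656, 1948.

\bibitem{Wolfowitz}
J.~Wolfowitz, ``The coding of messages subject to chance errors,'' \emph{Illinois J. Math.}, vol.~1, pp.~591--606, 1957.

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, 1962, pp.~689--723.

\bibitem{Hayashi}
M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp.~4947--4966, 2009.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{TT}
M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7041--7051, 2013. arXiv:1212.3689.

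\bibitem{Pol}
Y.~Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.

\bibitem{CT}
M.~X. Cao and M.~Tomamichel, ``Comments on `Channel coding rate in the finite blocklength regime': On the quadratic decaying property of the information rate function,'' arXiv:2208.12945.

\bibitem{CN}
H.-C. Cheng and B.~Nakibo\u{g}lu, ``The mutual information in the vicinity of capacity-achieving input distributions,'' arXiv:2304.14219.

\bibitem{VH}
S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.

\bibitem{HN}
M.~Hayashi and H.~Nagaoka, ``General formulas for capacity of classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, pp.~1753--1768, 2003.

\bibitem{Moulin}
P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' arXiv:1311.0181.

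\bibitem{YKE}
R.~C. Yavas, V.~Kostina, and M.~Effros, ``Third-order analysis of channel coding in the small-to-moderate deviations regime,'' arXiv:2203.01418.

\bibitem{FS}
K.~Fang and Z.~Song, ``Second-order entanglement-assisted classical capacity,'' arXiv:2612.20511.

\bibitem{KHLSS}
Z.~Baghali Khanian, M.~Hayashi, D.~Leung, F.~Salek, and G.~Smith, ``Joint source--channel coding over classical--quantum channels: Second-order asymptotics and logarithmic terms,'' arXiv:2612.47863.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{AW}
Y.~Altu\u{g} and A.~B. Wagner, ``The third-order term in the normal approximation for singular channels,'' arXiv:1309.5126.

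\end{thebibliography}

\end{document}
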